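\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\begin{center}
\Large \bf Birational superrigidity of pencils \\
of Fano complete intersections: a proof by arcs
\end{center}
\vspace{0.5cm}

\begin{quote}\small
We give a short proof of Pukhlikov's theorem on birational
superrigidity of fiber spaces $V/\PP^1$ whose fibers are regular Fano
complete intersections of index 1, codimension $k$ and dimension
$M\geq 2k+1$. A divisorial valuation is replaced by one arc, so that
only points are blown up, and one estimate covers both smooth and
singular points of the fibers. Neither the graph of a maximal
singularity nor the connectedness principle is needed. For $M=2k+1$ we
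have to assume that the fibers with two or more singular points have a
Lefschetz property, on which the original proof also relies.

Bibliography: 16 titles.
\end{quote}

\centerline{Claude. Autonomous unpublished manuscript}

\section*{Introduction}

{\bf 0.1. Regular complete intersections.} We work over $\CC$.
Throughout the paper
$$
k\geq 2,\quad M\geq 2k+1,\quad 2\leq d_1\leq\dots\leq d_k,\quad
\sum d_i=M+k,\quad d=\prod d_i.
$$
Since $\sum d_i>3k$, we have $d_k\geq 4$. Let
$F=\{f_1=\dots=f_k=0\}\subset\PP=\PP^{M+k}$, $\deg f_i=d_i$, be an
irreducible reduced complete intersection. In affine coordinates
centered at a point $o\in F$ expand $f_i=q_{i,1}+\dots+q_{i,d_i}$ into
forms, $\deg q_{i,j}=j$, and put
$$
T=\{q_{1,1}=\dots=q_{k,1}=0\},\qquad
C=\{q_{i,j}=0\ \mbox{for all}\ (i,j)\neq(k,d_k)\}.
$$

{\bf Definition 0.1 [1,2].} A smooth point $o$ is {\it regular} when
$\dim C=1$. A singular point $o$ is {\it regular} when it is an
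ordinary double point (so that $\dim T=M+1$), $\dim C=2$, and every
component of $C$ spans $T$. We call $F$ regular when all its points
are.

{\bf Definition 0.2.} We say that $F$ has the {\it Lefschetz property}
when all its subvarieties of codimension $k$ have degree at least $d$.

{\bf Proposition 0.1.} {\it A regular $F$ has the Lefschetz property
if $M\geq 2k+2$, and also if $F$ has at most one singular point.}

{\bf Proof.} On a smooth complete intersection of dimension greater
than $2k$, the group $H^{2k}(\cdot,\ZZ)$ is generated by the class of
a linear section, by the Lefschetz theorem. Apply this to $F$ if it is
smooth, and to its general hyperplane section if $M\geq 2k+2$. The
case of $M=2k+1$ and one singular point is treated in Sec. 2.4. Q.E.D.
\vspace{0.3cm}

{\bf 0.2. Fano fiber spaces.} Let $V$ be a smooth projective variety
and $\pi\colon V\to\PP^1$ a morphism whose fibers $F_t$ are complete
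intersections as above. We write $F$ also for the class of a fiber,
put $H_F=(-K_V\cdot F)$ and suppose, as in [1], that
$$
A^1V=\operatorname{Pic}V=\ZZ K_V\oplus\ZZ F,\qquad
A^2V=\ZZ K_V^2\oplus\ZZ H_F.
$$
Denote by $A^i_+V$ the pseudoeffective cone in codimension $i$ and by
$A^1_{\rm mov}V$ the closed movable cone. The {\it threshold of
canonical adjunction} of a movable linear system $\Sigma$ is
$$
c(\Sigma)=\sup\{\varepsilon\in{\mathbb Q}_{\geq 0}\,|\,
D+\varepsilon K_V\in A^1_+V\},\quad D\in\Sigma.
$$
The {\it virtual threshold} $c_{\rm virt}(\Sigma)$ is the infimum of
the thresholds of the strict transforms of $\Sigma$ on smooth
projective models $\widetilde V\to V$. The variety $V$ is {\it
birationally superrigid} when the two thresholds agree for all movable
systems.

{\bf Theorem 1.} {\it Suppose that

{\rm (i)} all fibers are regular and, if $M=2k+1$, those with two or
more singular points have the Lefschetz property;

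{\rm (ii)} $K_V^2-2H_F\not\in\Int A^2_+V$ (the $K^2$-condition of
depth $2$).

\noindent Then $c_{\rm virt}(\Sigma)=c(\Sigma)=n$ for every movable
system $\Sigma\subset|-nK_V+lF|$ with $l\geq 0$. If also

{\rm (iii)} $-K_V\not\in\Int A^1_{\rm mov}V$ (the $K$-condition),

\noindent then $V$ is birationally superrigid.}

This is Pukhlikov's theorem [1, Theorem 1]. The wording differs in two
places.

First, condition (ii) is printed there with $K_V^2+2H_F$, while
[1, Proposition 0.2] and the definition of depth in [3] have the minus
sign. As $H_F$ is effective, the printed condition implies ours, so
both readings are covered.

Second, the statement in [1] does not mention the Lefschetz property.
Our clause is empty for $M\geq 2k+2$. It is also empty for $M=2k+1$
when each fiber has at most one singular point, as in a pencil in
general position. {\it If $M=2k+1$ and a fiber with several singular
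points lacks the Lefschetz property, we do not prove the theorem.} The
argument of [1] does not cover this case either, see Remark 2.1.
\vspace{0.3cm}

{\bf 0.3. Earlier work and the method.} The proof in [1] has three
inputs:
\begin{itemize}
\item the criterion of [3], obtained by resolving a supermaximal
singularity, counting paths in its graph and estimating a quadratic
form in the multiplicities;
\item the multiplicity bound of [2] at smooth points of a fiber;
\item a separate exclusion of the singular points of fibers, based on
the connectedness principle of Shokurov and Koll\'ar [4,5].
\end{itemize}
The graph technique goes back to Iskovskikh and Manin [6] and is still
the usual tool for such inequalities, see for instance [7].

We dispense with the first and third inputs. Multiplicities are
measured along one arc, and Lemma 1.2 says that the discrepancy bounds
how long cycles of each codimension can follow this arc. At a singular
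point of a fiber, one identity for the Morse function $\pi$ reduces
the estimate along an arc to a bound on a hyperplane section
(Sec. 2.3). The theorem then follows by adding up linear inequalities.
The second input is reproved, for smooth and singular points at once.
No result on birational rigidity is quoted.

The following ideas are borrowed. Multiplicities along an arc are the
Nash multiplicities of Lejeune-Jalabert [8] and Hickel [9]. Lemma 1.1
is the simplest case of the technique of counting multiplicities
[3,10]. The rank computation in Lemma 1.2 is an infinitesimal form of
the formula for the codimension of a contact locus [11]; arcs were
applied to rigidity, in a different way, by de Fernex [12]. Splitting
the self-intersection into horizontal and vertical parts comes from
[13], restricting the horizontal part to a fiber from [3], and
coefficients like our $\lambda_t$ appear in Corti's account [14].
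Sec. 2.1 is a version of the cone technique of [10]; compare
[1, Lemma 2.1], where its use is credited to Cheltsov. Sec. 2.2 is the
hypertangent argument of [2], applied at singular points to a
hyperplane section as in [1,5].

\section{Proof of birational superrigidity}

We first prove two lemmas on arcs. Then we state two estimates for the
fibers and deduce Theorem 1 from them. The estimates are proved in
Sec. 2.

Cycles are effective and of pure dimension. If a divisor $D$ contains
no component of $Y$, then $(Y\circ D)$ is their intersection cycle. We
use freely that $\mult_x(Y\circ D)\geq\mult_xY\cdot\mult_xD$ on a
smooth variety, and that $\mult_xY\leq\deg Y$ in a projective space
[15, Ch. 12].
\vspace{0.3cm}

{\bf 1.1. Multiplicities along an arc.} Let $\Gamma$ be a germ of a
smooth curve at a point $x_0$ of a complex manifold. Blow up $x_0$,
let $x_1$ be the point of the strict transform of $\Gamma$ over $x_0$,
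blow up $x_1$, and so on. For a cycle $Y$ let $m_r(Y)$, $r\geq 0$, be
the multiplicity of its $r$-th strict transform at $x_r$.

Denote the first exceptional divisor by $\Pi$ and the first strict
transform by $Y^+$. The cycle $(Y^+\circ\Pi)$ has degree $m_0(Y)$ in
the projective space $\Pi$. Hence $m_1(Y)\leq m_0(Y)$, and likewise
the whole sequence $m_r(Y)$ is non-increasing.

{\bf Lemma 1.1.} {\it If $\dim Y\geq 2$ and the divisor $D$ contains
no component of $Y$, then for every $j$}
$$
\sum_{r<j}m_r(Y)m_r(D)\leq\sum_{r<j}m_r(Y\circ D).
$$

{\bf Proof.} We have $(Y^+\circ D^+)=(Y\circ D)^++R$, where $R$ is an
effective cycle on $\Pi$. Intersecting with $\Pi$ and taking degrees
gives
$$
m_0(Y)m_0(D)=m_0(Y\circ D)-\deg R.
$$
The multiplicity of $R$ at $x_1$ is at most $\deg R$. Its strict
transforms miss $x_2,x_3,\dots$, because $\Gamma^+$ is transversal to
$\Pi$. So induction on $j$, applied to $Y^+$ and $D^+$ at $x_1$,
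gives
$$
\sum_{1\leq r<j}m_r(Y)m_r(D)\leq\sum_{1\leq r<j}m_r(Y\circ D)+\deg R.
$$
Add the two relations. Q.E.D. for the lemma.

An {\it arc} with origin $o\in V$ is a non-constant holomorphic germ
$\gamma\colon(\CC,0)\to(V,o)$; its parameter is denoted by $s$. We
apply the construction to its graph $\Gamma\subset V\times\CC$, and
for a cycle $Y$ on $V$ we put $m_r(Y)=m_r(Y\times\CC)$. In particular,
$m_0(Y)=\mult_oY$.

Let $\gamma(s)=\sum\gamma_is^i$ in local coordinates $y$ on $V$. The
$r$-th blow up has a chart with coordinates $(y',s)$, where
\begin{equation}\label{chart}
y=\gamma_0+\dots+\gamma_{r-1}s^{r-1}+s^ry',\qquad x_r=(\gamma_r,0).
\end{equation}
Blowing up $x_r$ splits off the factor $s^{m_r(D)}$ from the equation
of a divisor $D=\{g=0\}\subset V$. Therefore, with $y'$ an
indeterminate,
\begin{equation}\label{order}
\sum_{r<j}m_r(D)=\ord_s g(\gamma(s)+s^jy'),\qquad
\sum_{r\geq 0}m_r(D)=\ord_s g(\gamma(s)).
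\end{equation}

Now let $\varphi\colon\widetilde V\to V$ be a birational morphism of
smooth projective varieties and $E$ a prime exceptional divisor. Write
$\nu_E$ for its valuation, $a=a(E)$ for its discrepancy and
$B=\varphi(E)$ for its center.

{\bf Lemma 1.2.} {\it Let ${\cal Y}$ be a finite set of cycles of
positive codimension on $V$. There exist an arc, with origin in any
prescribed dense Zariski open subset of $B$, and integers
$N_1\geq\dots\geq N_{M+1}\geq 0$, such that

{\rm (a)} $N_1+\dots+N_{M+1}\leq a+1$, and $N_i\geq 1$ for
$i\leq\codim B$;

{\rm (b)} if $Y\in{\cal Y}$ has codimension $i$, then $m_r(Y)=0$ for
$r\geq N_i$;

{\rm (c)} $\sum_r m_r(D)=\nu_E(D)$ for every divisor $D\in{\cal Y}$.}

(For a weighted blow up, the $N_i$ constructed below are its weights.)

{\bf Proof.} We include $B$ in ${\cal Y}$, so that the second claim of
(a) follows from (b). Near a general point of $E$ choose coordinates
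$w$ with $E=\{w_1=0\}$, in a neighborhood where the Jacobian of
$\varphi$ and the equations of the divisors $\varphi^*D$,
$D\in{\cal Y}$, have no zeros outside $E$. Fix coordinates $y$ near
the image of this point. Let ${\cal A}$ be the manifold of polynomial
arcs $w(s)$ of degree at most $a+1$ with origin in that neighborhood
and with $w_1(0)=0\neq w_1'(0)$. By (\ref{order}), all the arcs
$\gamma=\varphi\circ w$ satisfy (c).

For $0\leq r\leq a+1$ put $\tau_r(w)=(\gamma_0,\dots,\gamma_r)$, and
let $\tau_{-1}$ be constant. Shrink ${\cal A}$ so that these maps have
constant rank. The fibers of $\tau_{r-1}$ are then manifolds, and on
them the map $w\mapsto\gamma_r\in\CC^{M+1}$ has rank
$\operatorname{rk}\tau_r-\operatorname{rk}\tau_{r-1}$. Write this
number as $M+1-c_r$, where $c_r\geq 0$.

Let $J(s)$ be the Jacobi matrix of $\varphi$ along $w(s)$. Since
$\ord_s\det J=a$, the endomorphism $\xi\mapsto J\xi$ of
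$(\CC[s]/s^{a+2})^{M+1}$ has a cokernel of dimension at most $a$. The
differential of $\tau_{a+1}$ is its restriction to the hyperplane
$\xi_1(0)=0$. Hence
\begin{equation}\label{corank}
c_0+\dots+c_{a+1}\leq a+1.
\end{equation}

In the chart (\ref{chart}), the strict transform of $Y\times\CC$ has
no component in $\{s=0\}$. So it cuts out on $\{s=0\}$ an analytic
subset $Y_r$, which is empty or of codimension $\codim Y$. This subset
depends only on $\gamma_0,\dots,\gamma_{r-1}$, and $m_r(Y)>0$ means
that $\gamma_r\in Y_r$. For $r=0,1,\dots,a+1$ in turn, move $w$ inside
its fiber of $\tau_{r-1}$ so that $\gamma_r\not\in Y_r$ for all
$Y\in{\cal Y}$ with $\codim Y>c_r$. This is possible because
$\gamma_r$ has rank $M+1-c_r$ on that fiber, and it does not disturb
the earlier steps.

By (\ref{corank}), some $c_r$ is zero. Let $N_i$ be the least $r$ with
$c_r<i$. Then (b) holds for $r=N_i$, hence for $r\geq N_i$. Finally,
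$$
\sum_iN_i\leq\sum_i\#\{r\,|\,c_r\geq i\}=\sum_rc_r\leq a+1.
$$
Q.E.D. for the lemma.
\vspace{0.3cm}

{\bf 1.2. Two estimates for the fibers.} From now on condition (i) is
assumed. By Proposition 0.1, every fiber $F$ has the Lefschetz
property.

{\bf Proposition 1.1.} {\it If $D\in|-nK_F|$ and $B\subset F$ is
irreducible of dimension at least $k+1$, then $\mult_BD\leq n$.}

Let $\gamma$ be an arc in $V$ with origin $o\in F$, and put
$\mu_r=m_r(F)$. Set $p=0$ if $F$ is smooth at $o$. Otherwise let
$p\geq 1$ be the order of $\gamma(s)$ in coordinates centered at $o$.
We claim that
\begin{equation}\label{mu}
\mu_r=2\quad\mbox{for}\ r<p,\qquad \mu_r\leq 1\quad\mbox{for}\ r\geq p.
\end{equation}
This is clear at a smooth point. At a singular point the Morse lemma
gives coordinates in which $F$ has the equation
$\langle y,y\rangle=\sum y_i^2=0$. Then (\ref{order}) shows that
$\sum_{r<j}\mu_r$ is the minimum of $2j$, $p+j$ and
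$\ord_s\langle\gamma,\gamma\rangle$. The last number is at least $2p$,
and (\ref{mu}) follows.

{\bf Proposition 1.2.} {\it For every cycle $Y$ of codimension
$c\in\{1,2\}$ on $F$ and every $j$,}
$$
\sum_{r<j}m_r(Y)\leq\frac{2^c\deg Y}{d}\sum_{r<j}\mu_r.
$$
\vspace{0.1cm}

{\bf 1.3. Proof of Theorem 1.} Let $\Sigma\subset|-nK_V+lF|$ be
movable, $l\geq 0$. The class $lF$ is effective, and restriction to a
general fiber shows that $(\varepsilon-n)K_V+lF$ is not
pseudoeffective for $\varepsilon>n$. Thus
$0\leq c_{\rm virt}(\Sigma)\leq c(\Sigma)=n$, and we may suppose that
$n\geq 1$.

Take general $D_1,D_2\in\Sigma$. They contain no fiber: by Bertini's
theorem the components of $D_i$ are algebraically equivalent to one
another, and $n\neq 0$. Write
$$
Z=(D_1\circ D_2)=Z^h+\sum_{t\in S}Z_t,
$$
where the components of $Z^h$ dominate $\PP^1$, the set $S$ is finite
and $Z_t$ lies in $F_t$. For every fiber, $\deg(D_i\circ F)=nd$ and
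$\deg(Z^h\circ F)=n^2d$.

The product of $\sum Z_t$ with $F$ is zero, so its class is $bH_F$,
where $bd=\sum\deg Z_t$. Hence
$$
n^2(K_V^2-2H_F)=Z^h+(b-2nl-2n^2)H_F.
$$
The classes $Z^h$ and $H_F$ are effective and linearly independent, so
(ii) gives $b\leq 2nl+2n^2$. It follows that the numbers
$$
\lambda_t=\max\Bigl\{0,\ \frac{\deg Z_t}{2n^2d}-1\Bigr\},\quad t\in S,
$$
satisfy $\sum\lambda_t\leq l/n$.

{\bf Proposition 1.3.} {\it Every exceptional divisor $E$ of every
model $\varphi\colon\widetilde V\to V$ satisfies}
$$
\nu_E(\Sigma)\leq n\Bigl(a(E)+\sum_{t\in S}\lambda_t\nu_E(F_t)\Bigr).
$$

This implies the theorem. Indeed, let $\widetilde D$ be a member of
the strict transform of $\Sigma$. Then
$\widetilde D+nK_{\widetilde V}$ is ${\mathbb Q}$-linearly equivalent
to
$$
\Bigl(l-n\sum_t\lambda_t\Bigr)\varphi^*F+
\Bigl(n\sum_t\lambda_t\varphi^*F_t-\sum_E(\nu_E(\Sigma)-na(E))E\Bigr),
$$
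and both summands are effective. So $c_{\rm virt}(\Sigma)=n$. Under
condition (iii) there are no movable systems with $l<0$, since such a
system would make $-K_V$ a positive combination of two linearly
independent movable classes. Thus $V$ is birationally superrigid.

{\bf Proof of Proposition 1.3.} Apply Lemma 1.2 to the cycles $D_1$,
$D_2$, $Z$ and, for all $t\in S$, to $F_t$, $(Z^h\circ F_t)$ and the
singular points of $F_t$. Choose the origin $o\in B$ so general that
$\mult_oD_1=\mult_BD_1$, and that $\pi(o)\not\in S$ if $B$ dominates
$\PP^1$. Let $F$ be the fiber through $o$.

If $\mult_BD_1\leq n$, then $\nu_E(D_1)\leq nN_1\leq na$, because
$N_2\geq 1$. So suppose that $\mult_BD_1>n$. By Proposition 1.1, $B$
meets every fiber in dimension at most $k\leq M-3$. Therefore
$N_3\geq 1$, and $N_4\geq 1$ if $B\subset F$.

Apply Proposition 1.2 with $j=1$ to $(D_i\circ F)$ and $(Z^h\circ F)$,
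and divide by $\mu_0=\mult_oF$. We get $\mult_oD_i\leq 2n$ and
$\mult_oZ^h\leq 4n^2$. Hence, for all $r$,
$$
m_r(D_i)\leq 2n,\qquad h_r:=m_r(Z^h)\leq 4n^2.
$$
Sum the inequalities $(2n-m_r(D_1))(2n-m_r(D_2))\geq 0$ over $r<N_1$.
By Lemmas 1.1 and 1.2, this gives
\begin{equation}\label{main}
4n\,\nu_E(\Sigma)\leq 4n^2N_1+\sum_{r<N_2}m_r(Z).
\end{equation}
If $\pi(o)\not\in S$, then $m_r(Z)=h_r$, so that
$\nu_E(\Sigma)\leq n(N_1+N_2)\leq na$.

Let $\pi(o)=t\in S$, so that $B\subset F$. If $o$ is singular on $F$,
then $m_r(\{o\})=1$ for $r<p$. Thus in all cases $N_{M+1}\geq p$. As
$M+1\geq 6$, we have $N_4+N_5+N_6\geq 1+2p$, whence
\begin{equation}\label{budget}
N_1+N_2+N_3+2p\leq a.
\end{equation}
For the vertical part, Proposition 1.2 and the inequality
$\deg Z_t\leq 2n^2d(1+\lambda_t)$ give
$$
\sum_{r<N_2}m_r(Z_t)\leq 4n^2\sum_{r<N_2}\mu_r+4n^2\lambda_t\nu_E(F).
$$
For the horizontal part, note that $(Z^h\circ F)$ has codimension 3 in
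$V$. So Lemmas 1.1 and 1.2, Proposition 1.2 and (\ref{mu}) give
$$
\sum_rh_r\mu_r\leq\sum_{r<N_3}m_r(Z^h\circ F)\leq
4n^2\sum_{r<N_3}\mu_r\leq 4n^2(N_3+p).
$$
We combine these estimates by means of the identity
$$
h_r+4n^2\mu_r=4n^2+h_r\mu_r+(4n^2-h_r)(\mu_r-1).
$$
Its last term is at most $4n^2$ for $r<p$, and at most $0$ for
$r\geq p$. Summing over $r<N_2$, we obtain
$$
\sum_{r<N_2}m_r(Z)\leq 4n^2\bigl(N_2+N_3+2p+\lambda_t\nu_E(F)\bigr).
$$
Together with (\ref{main}) and (\ref{budget}), this proves the
proposition. Q.E.D. for Theorem 1.

\section{Geometry of the fibers}

{\bf 2.1. Cones.} Let us prove Proposition 1.1. Put $\mu=\mult_BD$.
Since $F$ has finitely many singular points, $B$ contains an
irreducible closed subvariety $B'$ of dimension $k$ that misses them.
Take $b_0\in B'$, and a point $x_0\in F$ outside $D$ and outside the
embedded tangent space to $F$ at $b_0$. The line through $b_0$ and
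$x_0$ contains a point $e\not\in F$. Represent the three points by
vectors with $x_0=b_0+e$.

Consider the cone over $B'$ in $\PP^{M+k+1}$, with homogeneous
coordinates $(b:\tau)$ and vertex $(0:1)$. It has dimension $k+1$. The
$k$ forms
$$
(f_i(b+\tau e)-f_i(b))/\tau
$$
vanish at its point $(b_0:1)$, so they vanish on an irreducible
projective curve $R$ of the cone through that point. As $e\not\in F$,
the vectors $b$ and $x=b+\tau e$ are nowhere zero on $R$. They define
two morphisms $R\to F$, with $b(R)\subset B'$ and
$x(R)\not\subset D$.

On the normalization of $R$, the divisor of $\tau$ has degree
$\deg R$, and $x^*D$ has degree $n\deg R$. At a zero of $\tau$ of
order $\epsilon$, the maps $b$ and $x$ agree modulo the $\epsilon$-th
power of a local parameter. All derivatives of order less than $\mu$
of a local equation of $D$ vanish on $B'$. By Taylor's formula, $x^*D$
has multiplicity at least $\mu\epsilon$ at that zero. Thus
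$n\deg R\geq\mu\deg R$. Q.E.D. for Proposition 1.1.
\vspace{0.3cm}

{\bf 2.2. Hypertangent divisors.} Fix $o\in F$ and use the notation of
Sec. 0.1. If $o$ is singular, let $H\ni o$ be any hyperplane not
containing $T$. If $o$ is smooth, put $H=\PP$.

{\bf Proposition 2.1.} {\it Let $Y$ be a cycle of codimension $c$ on
$F$, $1\leq c\leq k+1$, with support in $H$. Then
$\mult_oY\leq 2^c\deg Y/d$.}

{\bf Proof.} The linear space $P=T\cap H$ has dimension $M$. Consider
the $M-1$ pairs $(i,j)\neq(k,d_k-1)$ with $1\leq j\leq d_i-1$. The
corresponding forms $q_{i,j+1}|_P$ cut out $C\cap H$. This set is
one-dimensional by regularity, so the forms make a regular sequence.

Number the pairs by $\alpha=1,\dots,M-1$ so that $j$ does not
decrease, and put
$$
g_\alpha=q_{i,1}+\dots+q_{i,j},\qquad \beta_\alpha=\frac{j+1}{j}.
$$
Then $g_1,\dots,g_k$ are the equations of $T$ and, since $d_k\geq 4$,
$$
\beta_1=\dots=\beta_k=2,\qquad\beta_{k+1}=\frac32,\qquad
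\prod_\alpha\beta_\alpha=d\,\frac{d_k-1}{d_k}\geq\frac{3d}{4}.
$$
For $e\geq k$ the set $W_e=F\cap H\cap\{g_1=\dots=g_e=0\}$ lies in
$P$. The polynomials $f_i-g_\alpha=q_{i,j+1}+\dots+q_{i,d_i}$,
$\alpha\leq e$, vanish on it, and their initial forms on $P$ make a
regular sequence. Hence $\dim_oW_e\leq M-e$. For the same reason the
scheme $W_k=F\cap P$ has multiplicity $2^k$ at $o$.

Let $\rho_c$ be the supremum of $\mult_oY/\deg Y$ over the irreducible
$Y\subset F\cap H$ that contain $o$ and have codimension $c$ in $F$.
Clearly $\rho_{M-1}\leq 1$. Let $c\leq M-2$, and suppose that
$g_\alpha$ does not vanish identically on $Y$. It cuts out on $Y$ a
cycle of degree $j\deg Y$. The multiplicity of this cycle at $o$ is at
least $(j+1)\mult_oY$, because $g_\alpha=g_\alpha-f_i$ on $F$. Thus
$$
\frac{\mult_oY}{\deg Y}\leq\frac{\rho_{c+1}}{\beta_\alpha}.
$$
If $c\geq k+1$, then $Y\not\subset W_{c+1}$, so we can take
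$\alpha\leq c+1$. Therefore $\rho_c\leq\rho_{c+1}/\beta_{c+1}$, and
$$
\rho_{k+1}\leq\frac{1}{\beta_{k+2}\cdots\beta_{M-1}}\leq
2^k\cdot\frac32\cdot\frac{4}{3d}=\frac{2^{k+1}}{d}.
$$
If $c\leq k$, we can take $\alpha\leq k$, unless $c=k$ and $Y$ is a
component of $W_k$. In that case $\mult_oY\leq 2^k$, and
$\deg Y\geq d$ by the Lefschetz property. So
$\rho_c\leq\max\{\rho_{c+1}/2,\ 2^c/d\}$, and descending induction on
$c$ completes the proof. Q.E.D.
\vspace{0.3cm}

{\bf 2.3. Proof of Proposition 1.2.} We may take $Y$ irreducible.
Since $\mu_r=0$ implies $m_r(Y)=0$, we may also suppose that
$\mu_r\geq 1$ for all $r<j$. Then the claim holds whenever
$\mult_oY\leq 2^c\deg Y/d$. By Proposition 2.1, this settles the case
of a smooth point.

Let $o$ be singular. Take Morse coordinates $y$ as in Sec. 1.2 and
write $\gamma=s^p\delta(s)$, $\delta(0)\neq 0$. The Zariski tangent
space $T$ of $F$ at $o$ coincides with that of $V$. Choose a
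hyperplane $H=\{h=0\}\subset\PP$ through $o$ whose affine equation
restricts to the non-zero form $\langle\delta(0),y\rangle$ on $T$.
Then on $F$ we have
$$
h=\langle\delta(0),y\rangle+\eta(y),
$$
where $\eta$ is a holomorphic function on $V$ of order at least 2 at
$o$. If $Y\subset H$, we are done by Proposition 2.1 as before.
Otherwise put $\kappa=\mult_o(Y\circ H)$. Since $c+1\leq k+1$, the
same proposition gives
$$
\mult_oY\leq\kappa\leq 2^{c+1}\deg Y/d.
$$
By (\ref{mu}), $\sum_{r<j}\mu_r=\min\{2j,j+p\}$. The inequality
$2\sum_{r<j}m_r(Y)\leq 2j\kappa$ is obvious, so it remains to show
that
\begin{equation}\label{node}
2\sum_{r<j}m_r(Y)\leq(j+p)\kappa.
\end{equation}

We let the hyperplane move with the arc. On $V\times\CC$ set
$$
g(y,s)=\langle\delta,y\rangle-\tfrac12s^p\langle\delta,\delta\rangle
+\eta(y-\gamma).
$$
Then $g(y,0)=h$ on $F$, and
$$
\langle y,y\rangle-2s^pg=
\langle y-\gamma,y-\gamma\rangle-2s^p\eta(y-\gamma).
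$$
Let $G$ be the divisor of this function. The right hand side shows
that $G$ has multiplicity at least 2 along the graph of $\gamma$, so
that $m_r(G)\geq 2$ for all $r$. Since $\langle y,y\rangle=0$ on $Y$,
the left hand side shows that
$$
((Y\times\CC)\circ G)=p\,(Y\times\{0\})+R,
$$
where $R$ is cut out on $Y\times\CC$ by $g$. We have
$(R\circ\{s=0\})=(Y\circ H)$, so $m_r(R)\leq m_0(R)\leq\kappa$. The
cycle $Y\times\{0\}$ has $m_0\leq\kappa$ and $m_r=0$ for $r\geq 1$.
Now Lemma 1.1, applied to $Y\times\CC$ and $G$, gives (\ref{node}).
Q.E.D. for Proposition 1.2.
\vspace{0.3cm}

{\bf 2.4. The Lefschetz property for $M=2k+1$.} Let us finish the
proof of Proposition 0.1, using classical Lefschetz theory
[16, Ch. 2, 3]. Let $F$ have one ordinary double point and no other
singularities, and let $F'$ be a nearby smooth complete intersection.
Up to homotopy, $F$ is $F'$ with an $(M+1)$-cell attached along the
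vanishing cycle. If this cycle is non-zero in $H_M(F',{\mathbb Q})$,
then $H_{M+1}(F,\ZZ)=H_{M+1}(F',\ZZ)$. As $M+1=2(M-k)$, the degree of
every subvariety of codimension $k$ is then divisible by $d$.

The complete intersections of our type with one such point form an
irreducible family. So it suffices to check the non-vanishing in a
Lefschetz pencil of sections of degree $d_k$ of a smooth complete
intersection of type $(d_1,\dots,d_{k-1})$. There the vanishing cycles
are conjugate up to sign and, $M$ being odd, they span
$H_M(F',{\mathbb Q})$. This space is non-zero, because $F'$ is neither
a linear space nor a quadric. Q.E.D. for Proposition 0.1.

{\bf Remark 2.1.} The proof in [1] uses the bound
$\mult_oY\leq 4\deg Y/d$ in codimension two (its condition $(f)$) at
smooth points of all fibers. It quotes this bound from [2], where it
is derived for smooth $F$ by means of the Lefschetz theorem. For
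$M=2k+1$ the bound can fail at a regular smooth point, even if $F$ has
only ordinary double points.

To see this, take $F\subset\PP^7$ of type $(3,4)$ given by
$$
f_1=z_0^2z_1+z_0a_1+b_1,\qquad
f_2=z_0(z_0^2z_2+z_0a_2+b_2)+z_1c_1+z_2c_2,
$$
where the $a_i$ are general quadratic forms, and the $b_i,c_i$ general
cubic forms, in $z_1,\dots,z_7$. The singularities of $F$ are the 81
ordinary double points $z_0=z_1=z_2=b_1=b_2=c_1=c_2=0$. The point
$o=(1:0:\dots:0)$ is smooth and regular. The subvariety
$$
Y=\{z_1=z_2=z_0a_1+b_1=z_0a_2+b_2=0\}\subset F
$$
has codimension 2, degree 9 and multiplicity 4 at $o$, while $d=12$.
We have not checked whether this $F$ is regular at its other points.

\section*{References}
{\small
\begin{enumerate}
\item Pukhlikov A.V., Birational geometry of algebraic varieties with
a pencil of Fano complete intersections, arXiv: math.AG/0511090;
Manuscripta Math. {\bf 121} (2006), 491--526. (Numbering refers to the
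2005 preprint.)

\item Pukhlikov A.V., Birationally rigid Fano complete intersections,
J. Reine Angew. Math. {\bf 541} (2001), 55--79.

\item Pukhlikov A.V., Birationally rigid varieties with a pencil of
Fano double covers. II, Sb. Math. {\bf 195} (2004), 1665--1702.

\item Pukhlikov A.V., Birational geometry of Fano direct products,
arXiv: math.AG/0405011.

\item Pukhlikov A.V., Birationally rigid varieties with a pencil of
Fano double covers. III, Sb. Math. {\bf 197} (2006), 335--368.

\item Iskovskikh V.A. and Manin Yu.I., Three-dimensional quartics and
counterexamples to the L\"uroth problem, Mat. Sb. {\bf 86} (1971),
140--166.

\item Krylov I., Okada T., Paemurru E. and Park J., $2n^2$-inequality
for $cA_1$ points and applications to birational rigidity,
arXiv:2205.12743.

\item Lejeune-Jalabert M., Courbes trac\'ees sur un germe
d'hypersurface, Amer. J. Math. {\bf 112} (1990), 525--568.

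\item Hickel M., Sur quelques aspects de la g\'eom\'etrie de l'espace
des arcs trac\'es sur un espace analytique, arXiv: math/0405453.

\item Pukhlikov A.V., Birational automorphisms of Fano hypersurfaces,
Invent. Math. {\bf 134} (1998), 401--426.

\item Ein L., Lazarsfeld R. and Musta\c t\u a M., Contact loci in arc
spaces, Compos. Math. {\bf 140} (2004), 1229--1244.

\item de Fernex T., Birationally rigid hypersurfaces, Invent. Math.
{\bf 192} (2013), 533--566; erratum, {\bf 203} (2016), 675--680.

\item Pukhlikov A.V., Birational automorphisms of three-dimensional
algebraic varieties with a pencil of del Pezzo surfaces, Izv. Math.
{\bf 62} (1998), 115--155.

\item Corti A., Singularities of linear systems and 3-fold birational
geometry, in: Explicit Birational Geometry of 3-folds, London Math.
Soc. Lecture Note Ser. {\bf 281} (2000), 259--312.

\item Fulton W., Intersection Theory, 2nd ed., Springer, 1998.

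\item Voisin C., Hodge Theory and Complex Algebraic Geometry II,
Cambridge Univ. Press, 2003.
\end{enumerate}
}

\end{document}
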